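\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Alt}{\mathbf{Alt}}
\newcommand{\Stab}{\mathbf{Stab}}
\newcommand{\Orbit}{\mathbf{Orbit}}
\newcommand{\supCFI}{\mathrm{sup}_{\mathrm{CFI}}}

\title{Short proofs for Choiceless Polynomial Time and Symmetric XOR-circuits}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Finite Model Theory}
\keywords{Choiceless Polynomial Time, CFI-graphs, symmetric circuits}

\begin{document}
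\maketitle

\begin{abstract}
The Cai-F\"urer-Immerman (CFI) query on unordered graphs is a standard test for the power of Choiceless Polynomial Time. Pago proved that every CFI-symmetric choiceless algorithm for this query gives rise to small symmetric XOR-circuits of logarithmic fan-in dimension, and that circuits with somewhat stronger properties do not exist over hypercubes. We give short elementary proofs of both theorems, under weaker hypotheses.

For the first theorem, we observe that two copies of any component of a CFI-symmetric set cover the whole edge-flip orbit of its elements. This replaces the orbit estimates behind the original fan-in bound and makes the assumption of super-symmetry unnecessary. For the second, we follow a single path through the circuit that is fixed by a Sylow $2$-subgroup. This replaces an argument that depends on the classification of finite simple groups. It needs no bound on size or fan-out, and it shows that the circuit is sensitive to at most $2n^2$ edges of the $n$-dimensional hypercube, which is optimal. The method also applies to circuits of polynomial orbit size and answers Pago's question about tree-like circuits.
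\end{abstract}

\section{Introduction}

\emph{Choiceless Polynomial Time} (CPT) \cite{BGS} is a logic that computes with hereditarily finite (h.f.) sets of polynomial size and never breaks the symmetries of its input. It was introduced in the search for a logic that captures polynomial time, and much of our understanding of it comes from the \emph{CFI-query} \cite{CFI}. Dawar, Richerby and Rossman \cite{DRR} showed that CPT defines this query over ordered base graphs. Pakusa, Schalth\"ofer and Selman \cite{PSS} extended this to base graphs with logarithmic colour classes or with linear degree.

Pago \cite{Pago} identified a pattern that the h.f.\ sets in these algorithms share, called \emph{CFI-symmetry}. His main theorem turns every algorithm that follows this pattern into a family of symmetric XOR-circuits. His second theorem is a lower bound against similar circuits over hypercubes. In this article we simplify the proofs of both.

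\paragraph*{Results}

We write $\GG^S$ for a CFI-graph over the base graph $G$. The main theorem involves two parameters of the instances, a homogeneity parameter $f$ and a support gap $g$. They are defined in Section~\ref{sec:sets}, and the circuit terminology is explained in Section~\ref{sec:translation}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(G_n)_{n\in\bbN}$ be base graphs with CFI-graphs $\GG_n^S$, homogeneity parameter $f(n)$ and support gap at most $g(n)$. Suppose that a CFI-symmetric CPT-program decides the CFI-query on these instances. Then there are XOR-circuits $C_n$ over $G_n$ with the following properties.
\begin{enumerate}
\item $C_n$ has at most $\mathrm{poly}(|\GG_n^S|)$ gates.
\item $C_n$ has at most $\mathrm{poly}(|\GG_n^S|)$ images under $\Aut(G_n)$.
\item The number of edges to which $C_n$ is sensitive is $\Omega(f(n)/g(n))$.
\item $C_n$ has fan-in dimension $\Oo(\log|\GG_n^S|)$.
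\end{enumerate}
\end{theorem}

This contains the detailed form of Pago's main theorem \cite[Section~5.4]{Pago}. The informal form \cite[Theorem~1]{Pago} suppresses the two parameters and has the treewidth $\tw_n$ of $G_n$ in Property~3; it is the case $f\in\Theta(\tw_n)$, $g\in\Oo(1)$. In \cite{Pago}, Property~4 is obtained when the program is also \emph{super-symmetric} or the base graphs satisfy a connectivity condition. Otherwise only a \emph{restricted} fan-in dimension is bounded. Theorem~\ref{thm:main} needs neither assumption.

We use Pago's circuit, and the simplification lies in its analysis. The difficulty in \cite{Pago} is that the fan-in dimension depends on orbits under \emph{all} edge flips, whereas CPT only bounds orbits under automorphisms of the input. This is handled there with two maximal-orbit parameters, two rank computations for gate matrices, and a comparison of the two groups, either by super-symmetry or by counting in the cycle space. We show that no comparison is needed. A component of a CFI-symmetric set has only two images under edge flips, and these two images cover the orbit of each of its elements. So the orbit is at most twice as large as the component.

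For the second theorem, write the edges of the hypercube $\Hh_n$ as words in $\{0,1,*\}^n$ with exactly one $*$. The \emph{orbit-wise fan-in} of a circuit is the largest size of an orbit of the stabiliser of a gate on the children of that gate.

\begin{theorem}\label{thm:lower}
Let $n\geq5$, and let $C$ be an XOR-circuit over $\Hh_n$ that is invariant under all permutations of the coordinates and has orbit-wise fan-in less than $\binom{n-4}{2}$. Then every edge to which $C$ is sensitive contains at most one $0$ or at most one $1$. In particular, $C$ is sensitive to at most $2n^2$ edges.
\end{theorem}

This implies \cite[Theorem~2]{Pago} and its detailed form in \cite[Section~8]{Pago}; see Corollary~\ref{cor:pago}. Those results assume size $2^{\Oo(n)}$ and linear bounds on both the orbit-wise fan-in and the orbit-wise fan-out. Their proof develops alternating supporting partitions, bounds the number of their singleton parts with the classification of large primitive groups, and tracks the part sizes along all paths of the circuit. Our proof consists of Sylow's theorem and a count of partitions (Lemmas~\ref{lem:path} and~\ref{lem:index}).

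With one more lemma, the method also covers circuits that are only as symmetric as in Theorem~\ref{thm:main}. This case was left open in \cite[Section~9]{Pago}. It is not needed for the two theorems above.

\begin{theorem}\label{thm:poly}
Let $(C_n)_{n\in\bbN}$ be XOR-circuits over $\Hh_n$ with orbit size $2^{\Oo(n)}$ and orbit-wise fan-in $o(n^2)$. Then there is a $\delta>0$ such that, for all large $n$, the circuit $C_n$ is sensitive to at most $2^{(1-\delta)n}$ edges.
\end{theorem}

\paragraph*{Related work}

The translation of h.f.\ sets into XOR-circuits is due to Pago and first appeared in \cite{Pago21}. From \cite{Pago} we take the definitions, the quotient construction, and the idea of counting paths modulo two. Our Lemma~\ref{lem:value} is a matrix-free form of the induction in \cite[Section~5.3]{Pago}. Everything we need from these two papers is proved here.

The partition in Lemma~\ref{lem:index} is the coarsest supporting partition of Anderson and Dawar \cite{AD}. Passing from a gate to a child and bounding the index of the stabiliser by the number of children is a familiar step in symmetric lower bounds; see for example He and Rossman \cite{HR}. The proof of Lemma~\ref{lem:bochert} adapts a classical argument of Bochert \cite[Theorem~3.3B]{DM}.

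A recent preprint \cite{OpenAI} separates CPT from polynomial time by means of a different query, a linear consistency problem over $\bbF_3$. We do not use that result.

\section{Preliminaries}

\paragraph*{Hereditarily finite sets}
For a finite set $A$ of atoms, $\HF(A)$ is the least collection that contains the atoms and all finite sets of its own members. The \emph{transitive closure} $\tc(x)$ consists of $x$, the elements of $x$, their elements, and so on. Permutations of $A$ act on $\HF(A)$ by renaming atoms. They preserve membership and nesting depth.

\paragraph*{Choiceless Polynomial Time}
A run of a CPT-program (with counting) on a structure $\mathfrak A$ \emph{activates} certain h.f.\ objects over the universe of $\mathfrak A$. We only need the following basic property of the model \cite{BGS,DRR}. The collection of activated objects has size polynomial in $|\mathfrak A|$, and it is closed under taking elements and under $\Aut(\mathfrak A)$. Hence every activated object has a transitive closure and an $\Aut(\mathfrak A)$-orbit of polynomial size.

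\paragraph*{Permutation groups}
For $U\subseteq[n]$, we regard $\Sym(U)$ and $\Alt(U)$ as subgroups of $\Sym_n$ that fix all points outside $U$. A \emph{$2$-group} is a group whose order is a power of two. Its orbit sizes are powers of two, so it has a fixed point in every action on a set of odd size. By Sylow's theorem, every finite group has a $2$-subgroup of odd index. If $p$ is a homomorphism on a finite group $\Gamma$ and $\Delta\leq\Gamma$, then $[p(\Gamma):p(\Delta)]$ divides $[\Gamma:\Delta]$. Logarithms are to base two.

\section{CFI-graphs and their symmetries}

Let $G=(V,E)$ be a connected graph, let $S\subseteq V$, and let $E(v)$ be the set of edges at $v$. The CFI-graph $\GG^S$ has two adjacent vertices $e_0,e_1$ for each $e\in E$; together these form the set $\widehat E$. It also has a vertex $v^X$ for each $v\in V$ and each $X\subseteq E(v)$ such that $|X|$ is odd if and only if $v\in S$. The vertex $v^X$ is adjacent to $e_1$ for $e\in X$ and to $e_0$ for $e\in E(v)\setminus X$. The \emph{CFI-query} is to determine $|S|\bmod 2$ from $\GG^S$.

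We identify subsets of $E$ with vectors in $\bbF_2^E$. The \emph{flip} $\rho_F$ of $F\subseteq E$ swaps $e_0$ and $e_1$ for every $e\in F$ and sends $v^X$ to $v^{X\triangle(F\cap E(v))}$. It is an isomorphism from $\GG^S$ to $\GG^{S\triangle\partial F}$, where $\partial F$ is the set of vertices of odd degree in $F$. An automorphism $\pi$ of $G$ acts by $e_i\mapsto(\pi e)_i$ and $v^X\mapsto(\pi v)^{\pi X}$. This is an isomorphism from $\GG^S$ to $\GG^{\pi S}$, and we have $\pi\rho_F=\rho_{\pi F}\pi$.

\begin{lemma}\label{lem:lift}
For every $\pi\in\Aut(G)$ there is an $F\subseteq E$ with $\rho_F\pi\in\Aut(\GG^S)$.
\end{lemma}
\begin{proof}
The set $S\triangle\pi S$ has even size. Split it into pairs, join each pair by a path in $G$, and let $F$ be the sum of these paths. Then $\partial F=S\triangle\pi S$.
\end{proof}

A \emph{support} of $\mu\in\HF(\widehat E)$ is a set of vertices of $\GG^S$ whose pointwise stabiliser in $\Aut(\GG^S)$ fixes $\mu$. Let $s(\mu)$ be the least size of a support. A \emph{CFI-support} of $\mu$ is a set $T\subseteq E$ such that $\rho_F\mu=\mu$ whenever $F\cap T=\emptyset$. Since the flips of single edges generate all flips, the smallest CFI-support is
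\begin{equation}\label{eq:support}
\supCFI(\mu)=\{e\in E\mid\rho_{\{e\}}\mu\neq\mu\}.
\end{equation}

\section{CFI-symmetric sets and programs}\label{sec:sets}

This section recalls the definitions from \cite{Pago}. For $x\in\HF(\widehat E)$, let $[x]:=\{\rho_Fx\mid F\subseteq E\}$ be the orbit of $x$ under all flips. Define $b_x\colon\bbF_2^E\to\bbF_2$ by
\[
b_x(F):=\begin{cases}0&\text{if }\rho_Fx=x,\\1&\text{otherwise.}\end{cases}
\]
The \emph{components} of a set $x$ are the sets $x\cap[y]$ for $y\in x$. They form a partition $\Cc(x)$ of $x$.

\begin{definition}[CFI-symmetric sets]\label{def:sym}
A non-empty set $\mu\in\HF(\widehat E)$ is \emph{CFI-symmetric} if the following conditions hold, where $\gamma$ ranges over the components of all sets in $\tc(\mu)$ and sums are taken in $\bbF_2$.
\begin{description}
\item[(S1)] $|[\gamma]|=2$.
\item[(S2)] $b_\gamma=\sum_{\delta\in\Cc(y)}b_\delta$ for every $y\in\gamma$ that is not an atom.
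\item[(S3)] $b_\mu=\sum_{\delta\in\Cc(\mu)}b_\delta$.
\end{description}
\end{definition}

In words, (S2) says that a flip fixes $\gamma$ exactly if it moves an even number of components of $y$. By (S1), neither $\{\emptyset\}$ nor $\{e_0,e_1\}$ can be a component. Hence $\emptyset\notin\tc(\mu)$, and every component that contains an atom is a singleton.

Now consider a sequence of instances $\GG_n^S$ over base graphs $G_n=(V_n,E_n)$ of treewidth $\tw_n$. A function $f(n)\in\Oo(\tw_n)$ is a \emph{homogeneity parameter} if, in each instance, any two tuples of length at most $2f(n)$ that satisfy the same formulas of $\tw_n$-variable counting logic are related by an automorphism. The \emph{support gap} is at most $g(n)$ if
\begin{equation}\label{eq:gap}
s(\mu_n)\leq g(n)\cdot|\supCFI(\mu_n)|
\end{equation}
holds for all $\mu_n\in\HF(\widehat E_n)$ with $s(\mu_n)\in\Omega(f(n))$.

If $f$ is a homogeneity parameter for the even and the odd instances, then a CPT-program that distinguishes them must activate objects whose smallest support has size $\Omega(f(n))$ \cite[proof of Theorem~40]{DRR}. A program is called CFI-symmetric if the object with which it meets this requirement is CFI-symmetric. This is how the notion is explained in \cite[Section~4]{Pago} and used in \cite[Section~5.4]{Pago}. Explicitly:

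\begin{definition}[CFI-symmetric programs]\label{def:program}
A CPT-program that decides the CFI-query on the instances $\GG_n^S$ is \emph{CFI-symmetric} if on input $\GG_n^S$ it activates a CFI-symmetric set $\mu_n\in\HF(\widehat E_n)$ with $s(\mu_n)\in\Omega(f(n))$.
\end{definition}

The result of \cite{DRR} motivates this definition and plays no further role.

\section{From hereditarily finite sets to XOR-circuits}\label{sec:translation}

An \emph{XOR-circuit over $G$} is a finite directed acyclic graph $C$ with a root from which every gate can be reached, together with an injective labelling $\ell$ of its leaves by edges of $G$. Wires point from parents to children. On input $F\in\bbF_2^E$, a leaf with label $e$ has the value $F(e)$, and every other gate computes the sum of its children in $\bbF_2$. Thus every gate computes a linear form. The circuit is \emph{sensitive} to $e$ if the form at the root has value $1$ on $\{e\}$.

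The \emph{fan-in dimension} of an internal gate is the rank of the linear map that sends $F$ to the vector of values of its children. Leaves have fan-in dimension one, and the fan-in dimension of $C$ is the maximum over all gates. The restricted fan-in dimension of \cite{Pago} is the rank on the subspace $\{F\mid\partial F=\emptyset\}$, so it is never larger.

For $\pi\in\Aut(G)$, the circuit $\pi C$ arises from $C$ by replacing each label $e$ with $\pi e$. We identify circuits that are isomorphic as rooted labelled graphs. This defines the \emph{orbit} of $C$ and its stabiliser $\Stab(C)\leq\Aut(G)$.

\subsection{The quotient circuit}

\begin{theorem}\label{thm:circuit}
For every CFI-symmetric set $\mu\in\HF(\widehat E)$ there is an XOR-circuit $C(\mu)$ over $G$ such that:
\begin{enumerate}
\item $C(\mu)$ has at most $|\tc(\mu)|$ gates.
\item The orbit of $C(\mu)$ is at most as large as the $\Aut(\GG^S)$-orbit of $\mu$.
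\item $C(\mu)$ is sensitive to exactly the edges in $\supCFI(\mu)$.
\item $C(\mu)$ has fan-in dimension at most $1+\log|\tc(\mu)|$.
\end{enumerate}
\end{theorem}

The gates of $C(\mu)$ are the orbits $[x]$ for $x\in\tc(\mu)$, and the root is $[\mu]$. The gate $[e_i]$ of an atom is a leaf with label $e$. If $x$ is a set, then the children of $[x]$ are the orbits $[y]$ for $y\in x$, so there is one child for each component of $x$. This does not depend on the representative $x$, because $\rho_Fx=\{\rho_Fy\mid y\in x\}$. The graph is acyclic because the nesting depth decreases along every wire.

\begin{lemma}\label{lem:value}
If $y\in x\in\tc(\mu)$, then the gate $[y]$ computes $b_{x\cap[y]}$. The root computes $b_\mu$.
\end{lemma}
\begin{proof}
We use induction on the nesting depth of $y$. If $y=e_i$, then $x\cap[y]=\{e_i\}$, and $\rho_F$ moves this set exactly if $F(e)=1$. If $y$ is a set, then by induction $[y]$ computes $\sum_{\delta\in\Cc(y)}b_\delta$, which is $b_{x\cap[y]}$ by (S2). In the same way, the root computes $\sum_{\delta\in\Cc(\mu)}b_\delta$, which is $b_\mu$ by (S3).
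\end{proof}

The next observation is the one that makes super-symmetry unnecessary.

\begin{lemma}\label{lem:cover}
Every $x\in\tc(\mu)$ satisfies $|[x]|\leq2|\tc(\mu)|$.
\end{lemma}
\begin{proof}
If $x\neq\mu$, then $x$ lies in some component $\gamma\subseteq\tc(\mu)$. Every $\rho_Fx$ lies in $\rho_F\gamma$, and by (S1) there are only two such sets. So $|[x]|\leq2|\gamma|$. For $x=\mu$, the flips that fix $\mu$ form the kernel of $b_\mu$, which is a linear form by Lemma~\ref{lem:value}. So $|[\mu]|\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Property~1 holds by construction. Property~3 follows from Lemma~\ref{lem:value} and~\eqref{eq:support}.

For Property~4, let $x\in\tc(\mu)$ be a set. By Lemma~\ref{lem:value}, the children of $[x]$ compute the linear map $F\mapsto(b_\gamma(F))_{\gamma\in\Cc(x)}$. A flip that fixes $x$ also fixes each component $x\cap[y]$, so it lies in the kernel of this map. The kernel therefore has index at most $|[x]|$. By Lemma~\ref{lem:cover}, the rank is at most $\log|[x]|\leq1+\log|\tc(\mu)|$.

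For Property~2, note that $C(\rho_F\mu)=C(\mu)$ because the gates are flip orbits. Also $C(\pi\mu)=\pi C(\mu)$ for $\pi\in\Aut(G)$, because $\pi[x]=[\pi x]$. Given $\pi$, choose $F$ as in Lemma~\ref{lem:lift}. Then $\pi C(\mu)=C(\rho_F\pi\mu)$. So every image of $C(\mu)$ has the form $C(\nu)$ for some $\nu$ in the $\Aut(\GG^S)$-orbit of $\mu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_n$ be the set from Definition~\ref{def:program}, and let $C_n:=C(\mu_n)$. Since $\mu_n$ is activated, its transitive closure and its $\Aut(\GG_n^S)$-orbit have size polynomial in $|\GG_n^S|$. So Theorem~\ref{thm:circuit} gives Properties 1, 2 and~4. It also shows that $C_n$ is sensitive to $|\supCFI(\mu_n)|$ edges. By~\eqref{eq:gap}, this number is at least $s(\mu_n)/g(n)\in\Omega(f(n)/g(n))$.
\end{proof}

\section{Lower bounds for XOR-circuits over hypercubes}

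The hypercube $\Hh_n$ has vertex set $\{0,1\}^n$. An edge is written as a word with exactly one $*$, and its endpoints are obtained by replacing the $*$ with $0$ and with $1$. The group $\Sym_n\leq\Aut(\Hh_n)$ acts by permuting positions.

Let $C$ be an XOR-circuit over $\Hh_n$. Let $\Gamma$ be the group of all pairs $(\sigma,\pi)$ such that $\sigma$ is an automorphism of the rooted graph underlying $C$, $\pi\in\Sym_n$, and $\ell(\sigma g)=\pi\ell(g)$ for every leaf $g$. This group acts on the gates through $\sigma$. The homomorphism $p(\sigma,\pi):=\pi$ has image $\Stab(C)\cap\Sym_n$; it need not be injective. For a child $g$ of a gate $h$, let $\Orbit_{(h)}(g)$ be the orbit of $g$ under the stabiliser of $h$ in $\Gamma$. The \emph{orbit-wise fan-in} of $C$ is
\[
d(C):=\max\{|\Orbit_{(h)}(g)|\mid g\text{ is a child of }h\}.
\]

\subsection{A fixed path through the circuit}

All we need to know about circuits is contained in the following lemma.

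\begin{lemma}\label{lem:path}
Let $C$ be sensitive to the edge $e$, and let $P\leq L\leq\Stab(C)\cap\Sym_n$. Suppose that $P$ is a $2$-group that fixes $e$, and that $L$ does not fix $e$. Then $P$ is contained in a proper subgroup of $L$ of index at most $d(C)$.
\end{lemma}
\begin{proof}
Let $Q$ be a Sylow $2$-subgroup of $p^{-1}(P)$. Its image has odd index in the $2$-group $P$, so $p(Q)=P$. Hence $Q$ fixes the unique leaf with label $e$, and it permutes the paths from the root to this leaf. Expanding the sums in the circuit shows that the number of these paths, modulo two, is the output on input $\{e\}$. So this number is odd, and $Q$ fixes one such path $g_0,\dots,g_m$ gate by gate.

Let $\Gamma_i$ be the pointwise stabiliser of $g_0,\dots,g_i$ in $p^{-1}(L)$. Then $p(\Gamma_0)=L$, whereas $p(\Gamma_m)$ fixes $e$ and so differs from $L$. Take the least $i$ such that $H:=p(\Gamma_i)\neq L$. Since $Q\leq\Gamma_i$, we have $P\leq H$. Moreover,
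\[
[L:H]=[p(\Gamma_{i-1}):p(\Gamma_i)]\leq[\Gamma_{i-1}:\Gamma_i]\leq|\Orbit_{(g_{i-1})}(g_i)|\leq d(C),
\]
because $[\Gamma_{i-1}:\Gamma_i]$ is the size of the $\Gamma_{i-1}$-orbit of $g_i$, and $\Gamma_{i-1}$ fixes $g_{i-1}$.
\end{proof}

\subsection{Fully symmetric circuits}

We will choose $P$ to be generated by disjoint transpositions. Proper subgroups that contain such a group have at least quadratic index.

\begin{lemma}\label{lem:index}
Let $U$ be a set of size $u\geq4$ that is partitioned into pairs. If a proper subgroup $H$ of $\Sym(U)$ contains the transposition of each pair, then $[\Sym(U):H]\geq\binom{u-1}{2}$.
\end{lemma}
\begin{proof}
Write $a\sim b$ if $a=b$ or $(a\,b)\in H$. This is an equivalence relation, since $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$. Every class has at least two elements. There are at least two classes, because the transpositions generate $\Sym(U)$. By conjugation, $H$ preserves the partition into classes. So its index is at least the number of images of this partition under $\Sym(U)$.

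If some class has size $k\geq3$, then $k\leq u-2$. In an image, the class of a given point can be any $k$-set that contains this point. So there are at least $\binom{u-1}{k-1}\geq\binom{u-1}{2}$ images. Otherwise, the partition is a perfect matching, and it has $(u-1)(u-3)\cdots1\geq\binom{u-1}{2}$ images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $C$ is sensitive to an edge $e$ with at least two $0$s and at least two $1$s. Pair up the $0$-positions of $e$ among themselves, and likewise the $1$-positions, leaving out at most one of each kind. Let $U$ be the set of paired positions, so $|U|\geq\max\{4,n-3\}$. The transpositions of the pairs generate a $2$-group $P$ that fixes $e$. The group $L:=\Sym(U)$ does not fix $e$, because $U$ contains positions of both kinds. Lemmas~\ref{lem:path} and~\ref{lem:index} give $d(C)\geq\binom{|U|-1}{2}\geq\binom{n-4}{2}$, contrary to the assumption.

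There are $n^2$ edges with at most one $1$: we have $n$ choices for the $*$ and then $n$ choices for the rest of the word. The same holds for edges with at most one $0$.
\end{proof}

A CFI-graph over $\Hh_n$ has size $2^{\Theta(n)}$, so a logarithmic bound in its size is a bound $\Oo(n)$. We therefore obtain both forms of Pago's lower bound, without their assumptions on size and fan-out.

\begin{corollary}\label{cor:pago}
Let $(C_n)_{n\in\bbN}$ be $\Sym_n$-invariant XOR-circuits over $\Hh_n$ with $d(C_n)\in\Oo(n)$. For every $\varepsilon>0$ and all large $n$, the endpoints of each edge to which $C_n$ is sensitive have fewer than $\varepsilon n$ zeros or fewer than $\varepsilon n$ ones. The number of these edges is $o(\tw_n)$, where $\tw_n$ is the treewidth of $\Hh_n$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} applies for large $n$. So the endpoints have at most two zeros or at most two ones, and there are at most $2n^2$ such edges. On the other hand, $\tw_n\in\Theta(2^n/\sqrt n)$ \cite{CK}.
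\end{proof}

This also covers the formulation with the full group $\Aut(\Hh_n)$ in \cite[Theorem~2]{Pago}, since passing to the subgroup $\Sym_n$ preserves invariance and can only shrink the orbits of gates.

\begin{remark}
Theorem~\ref{thm:lower} is tight in two respects. First, give the root one child for each $i\in[n]$, which sums the $2n$ edges that have their $*$ at position $i$ and contain at most one $0$ or at most one $1$. This invariant circuit has fan-in $2n$ and is sensitive to exactly $2n^2$ edges. Secondly, give the root one child for each pair $\{i,j\}$, which sums the edges whose $1$-positions are exactly $i$ and $j$. This invariant circuit has fan-in $\binom n2$ and violates the first conclusion of the theorem. So the threshold $\binom{n-4}{2}$ is asymptotically optimal.
\end{remark}

\subsection{Circuits of polynomial orbit size}

It remains to prove the additional result, Theorem~\ref{thm:poly}. To apply Lemma~\ref{lem:path}, we need a large alternating group inside $\Stab(C)$. Its existence is shown in \cite[Appendix]{Pago} using the classification of large primitive groups. Here is an elementary proof.

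\begin{lemma}\label{lem:bochert}
If $K\leq\Sym_n$ has index at most $2^{cn}$, then $\Alt(A)\leq K$ for some $A\subseteq[n]$ with $|A|\geq n/(6\cdot4^c)$.
\end{lemma}
\begin{proof}
Join two points if some $3$-cycle in $K$ moves both. For each connected component $B$ of this graph we have $\Alt(B)\leq K$, because $3$-cycles whose supports form a connected hypergraph on $B$ generate $\Alt(B)$. Let $A$ be a largest component, and let $t:=|A|$. Partition $[n]$ into sets $T_1,\dots,T_t$, each of which meets every component at most once. Then $M:=K\cap\prod_j\Sym(T_j)$ contains no $3$-cycle.

Let $D\subseteq[n]$ be inclusion-maximal with $M\cap\Sym(D)=1$. We claim that also $M\cap\Sym([n]\setminus D)=1$. Otherwise, some $\alpha$ in this group moves a point $a\notin D$. By maximality, some $\beta\in M\cap\Sym(D\cup\{a\})$ moves $a$ as well. Then $a$ is the only point moved by both $\alpha$ and $\beta$. So their commutator is a $3$-cycle in $M$, a contradiction.

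Replacing $D$ by its complement if necessary, we have $M\cap\Sym(D)=1$ and $m:=|D|\geq n/2$. Thus $K$ meets $\prod_j\Sym(T_j\cap D)$ trivially, and
\[
4^{cm}\geq2^{cn}\geq\prod_{j=1}^t|T_j\cap D|!\geq\frac{m!}{t^m}\geq\Big(\frac{m}{3t}\Big)^m.
\]
The third inequality holds because a multinomial coefficient with $t$ parts is at most $t^m$. It follows that $t\geq m/(3\cdot4^c)\geq n/(6\cdot4^c)$.
\end{proof}

In place of Lemma~\ref{lem:index}, we use its classical counterpart for alternating groups \cite[Theorem~5.2A with $r=2$]{DM}: if $U$ is sufficiently large, then every proper subgroup of $\Alt(U)$ of index less than $\binom{|U|}{2}$ fixes a point of $U$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The group $\Stab(C_n)\cap\Sym_n$ has index $2^{\Oo(n)}$ in $\Sym_n$. By Lemma~\ref{lem:bochert}, it contains $\Alt(A)$ for a set $A$ of size $\Omega(n)$. Let $n$ be large, and suppose that $C_n$ is sensitive to an edge $e$ with at least two $0$s and at least two $1$s inside $A$. Pair up positions with equal entries as before, now only inside $A$. The set $U$ of paired positions has size at least $|A|-3$.

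Let $L:=\Alt(U)$, and let $P$ consist of the products of an even number of the pair transpositions. Then $P$ is a $2$-group that fixes $e$, while $L$ does not fix $e$. Moreover, $P$ fixes no point of $U$, so neither does the subgroup provided by Lemma~\ref{lem:path}. Hence $d(C_n)\geq\binom{|U|}{2}\in\Omega(n^2)$, a contradiction.

So every edge to which $C_n$ is sensitive has at most one $0$ or at most one $1$ inside $A$. There are at most $2n^2\cdot2^{n-|A|}$ such edges, and $|A|\in\Omega(n)$.
\end{proof}

A circuit is \emph{tree-like} if every gate has at most one parent. Pago asked whether tree-like circuits can have the properties that his main theorem yields for hypercubes \cite[Sections~7 and~9]{Pago}. They cannot:

\begin{corollary}
No family of tree-like XOR-circuits over $\Hh_n$ with orbit size $2^{\Oo(n)}$ and fan-in dimension $\Oo(n)$ is sensitive to $\Omega(2^n/n^{1.5})$ edges.
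\end{corollary}
\begin{proof}
In a tree-like circuit, the children of a gate compute sums over disjoint non-empty sets of edges. These forms are linearly independent, so the number of children equals the fan-in dimension of the gate. Hence $d(C_n)\in\Oo(n)$, and Theorem~\ref{thm:poly} applies.
\end{proof}

\section{Conclusion and future research}

Both main theorems of \cite{Pago} have short explanations. The fan-in dimension of the quotient circuit is logarithmic because a component contains half of a flip orbit. Symmetric circuits of small fan-in are sensitive to few hypercube edges because a $2$-group that acts on an odd number of paths must fix one of them.

Three differences between the two theorems are listed in \cite[Section~9]{Pago}. They concern the orbit size of the circuit, the bound on the fan-out, and the use of orbit-wise fan-in in place of fan-in dimension. Theorem~\ref{thm:poly} removes the first two. The third remains, so our results do not rule out all CFI-symmetric algorithms over hypercubes. A gate of fan-in dimension $\Oo(n)$ may have exponentially many children in one orbit, and then the index bound in Lemma~\ref{lem:path} is too weak. It would be interesting to find a version of that lemma which takes the linear dependencies among the children into account. We have also not considered the extension of the circuit construction to sets with symmetric bases in \cite[Section~6]{Pago}.

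\end{document}
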